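# Sharp Theory of the Wetting Transition for Membranes in Dimensions Two and Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The membrane model is a random surface whose energy penalizes curvature, and it is the basic lattice model of a lipid bilayer. Physical theory predicts that a membrane above an impenetrable substrate unbinds when the attraction to the substrate is weak. This wetting transition has been proved in dimension one, but to our knowledge not in the physical dimension two. We prove it in dimensions $d=2,3$, for contact rewards and for potential wells, and for every even, uniformly convex bending energy with bounded second derivative. We also determine exactly which monotone attractions admit the transition: those that decay at least as fast as $h^{-2d/(4-d)}$ in the height $h$. The borderline decay, which in dimension two is the inverse square, is included. The proof uses windowed coefficients and a sampling inequality similar to those recently used in likelihood theory for Matérn fields.

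## 1 Introduction

Random interface models describe surfaces that fluctuate under thermal noise, such as phase boundaries, adsorbed films and biological membranes (Velenik, 2006). The surface is a height function on a lattice, and its roughness is governed by an energy. For a lipid bilayer without tension, this energy depends on curvature. The resulting *membrane model* has Hamiltonian

$$H(\psi)=\sum_{x\in\mathbb Z^d}V(\Delta\psi_x),\qquad \Delta\psi_x=\sum_{y\sim x}(\psi_y-\psi_x).\tag{1.1}$$

The usual choice $V(s)=s^2/2$ gives a Gaussian field.

A nearby substrate acts on the membrane in two opposite ways. It attracts the membrane, and it excludes negative heights, which costs entropy. Helfrich (1978) estimated this cost for a two-dimensional membrane at distance $h$ to be of order $h^{-2}$ per unit area. Lipowsky and Leibler (1986) predicted, by a renormalization calculation, that the competition produces an unbinding transition at a nonzero strength of attraction. In the mathematical literature this is called a wetting transition.

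However, such a balance is delicate. For the Gaussian free field the transition exists in dimension two, but in dimension three every attraction binds. For membranes, existence has been proved in dimension one, where the contacts have a renewal structure (Caravenna and Deuschel, 2008). In higher dimensions that structure is lost, and the membrane has neither a maximum principle nor a random walk representation.

In this paper, we prove the transition for $d=2$ and $d=3$. Put

$$\nu=2-\frac d2,\qquad \gamma=\frac d\nu=\frac{2d}{4-d},$$

so that $\gamma=2$ when $d=2$ and $\gamma=6$ when $d=3$. We show that a small contact reward, together with a small attraction of order $(1+h)^{-\gamma}$, changes the logarithm of the partition function by at most a boundary term. The exponent cannot be lowered. A monotone attraction $v$ has a positive critical strength if and only if $h^\gamma v(h)$ is bounded. The results do not require $V$ to be quadratic.

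The main difficulty is that the contact set is random and may cluster on every scale. It resembles an irregular set of observation sites, as studied by Qaqish, Banerjee and Li (2026) for Matérn fields. They probe the field through smooth windows and normalize the resulting coefficients by the spectrum. They show that these coefficients are weakly correlated, and they control the field between sites by a Sobolev sampling inequality. The Gaussian membrane has the spectral decay of a Matérn field of smoothness $\nu$. We use one window for each dyadic cube and observe that the mean of each coefficient is a weighted rate at which new contacts appear. Weak correlation then bounds this rate and leads to a differential inequality for the partition function.

Section 2 describes the model and earlier work. Section 3 states the results and explains the argument, and Section 4 lists what remains open. The Appendix contains the proofs.

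## 2 Background and related work

### 2.1 Background

For a finite set $D\subset\mathbb Z^d$, let $\mathbb R^D$ denote the functions on $\mathbb Z^d$ that vanish outside $D$. Write

$$Z_D[f]=\int_{\mathbb R^D}f\,e^{-H}\,d\psi,\qquad Z_D^+[f]=\int_{[0,\infty)^D}f\,e^{-H}\,d\psi .$$

An event in brackets stands for its indicator. We put $Z_D=Z_D[1]$, $Z_D^+=Z_D^+[1]$ and $Z_\emptyset^+[f]=f(0)$.

**Definition 1 (Wetting model).** For a contact reward $\varepsilon\ge0$ and a potential $v:[0,\infty)\to[0,\infty)$, let

$$Z_D^{\varepsilon,v}=\sum_{A\subset D}\varepsilon^{|A|}\,Z^+_{D\setminus A}\Big[\exp\sum_{x\in D}v(\psi_x)\Big].$$

This is the total mass of the measure

$$e^{-H(\psi)}\prod_{x\in D}e^{v(\psi_x)}\{\mathbf 1_{\psi_x>0}\,d\psi_x+\varepsilon\,\delta_0(d\psi_x)\}.$$

The set $A$ is the *contact set*.

Let $\Lambda=\Lambda_N=\{0,\dots,N-1\}^d$, and let $P_N^{\varepsilon,v}$ be the normalized measure for $D=\Lambda$. The free energy is

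$$F(\varepsilon,v)=\limsup_{N\to\infty}N^{-d}\log\frac{Z_\Lambda^{\varepsilon,v}}{Z_\Lambda^+}\ \ge 0 .$$

It is nondecreasing in $\varepsilon$ and in $v$. The case $v=0$ is called $\delta$-pinning, and the case $\varepsilon=0$, $v=b\mathbf 1_{[0,a]}$ is the square well.

### 2.2 Related work on wetting and pinning

The problem is best understood for gradient interactions. Chalker (1982) proved a transition for the solid-on-solid model by lifting the surface away from the wall. Caputo and Velenik (2000) proved it for continuous solid-on-solid models and for the two-dimensional Gaussian free field. Bolthausen, Deuschel and Zeitouni (2000) showed that the free field has no transition when $d\ge3$.

For membranes, the closest result is that of Caravenna and Deuschel (2008), who established the pinning and wetting transitions in dimension one. Their proof uses Markov renewal theory.

Work in higher dimensions has mostly treated the attraction and the wall separately. Without a wall, Sakagawa (2012, 2018) showed that every pinning strength gives positive free energy when $d\ge2$. These papers also study confinement between two walls and, in high dimensions, wells combined with repulsion. Schweiger (2021) analyzed the variance and correlation decay of the pinned membrane for $d\ge4$. Without attraction, Buchholz, Deuschel, Kurt and Schweiger (2019) showed for $d=2,3$ that the cost of staying above the wall is of boundary order.

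Thus, for the Gaussian membrane in dimensions two and three, the attraction alone always binds, and the wall alone costs nothing in the bulk. We know of no earlier result that decides their competition, even for $\delta$-pinning.

Several ingredients of our proof have earlier sources.

- Lemma A.7 follows the sampling argument of Qaqish, Banerjee and Li (2026, Lemmas A.5 and A.18). Lemma A.1 resembles their weak-correlation estimate (Lemma A.2).
- The identity between wall pressure and contact density is the classical contact theorem of statistical mechanics.
- Exponential bounds obtained by shifting the field belong to the Mermin–Wagner tradition.
- Counting configurations by the dyadic cubes that cover them is familiar from Fröhlich and Spencer (1981).
- Lemma A.8 follows the strategy of Buchholz et al. (2019), which combines a small-ball bound with a shift.

## 3 Theory

### 3.1 Model and assumptions

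Throughout, $d\in\{2,3\}$.

**Assumption 1 (Bending energy).** The function $V$ is even and twice continuously differentiable, with $V(0)=0$ and $0<c_-\le V''\le c_+<\infty$.

**Assumption 2 (Substrate potential).** The function $v$ is measurable, bounded and nonnegative, and $v(h)\to0$ as $h\to\infty$.

Constants $c,C$ depend only on $d,c_-,c_+$, and may change from line to line. Distances are in the supremum norm. We write

$$w(h)=(1+h)^{-\gamma},\qquad T_D=\sum_{x\in D}\operatorname{dist}(x,D^c)^{-d}.$$

Since $d\ge2$, we have $T_\Lambda\le CN^{d-1}$.

We call the membrane *unbound* if, for every fixed $h$,

$$\lim_{N\to\infty}N^{-d}\sum_{x\in\Lambda}P_N^{\varepsilon,v}(\psi_x\le h)=0,$$

and *bound* otherwise.

### 3.2 Weak attraction and the wetting transition

Our first result treats the contact reward and the borderline potential simultaneously.

**Theorem 3.1 (Weak attraction does not bind).** Under Assumptions 1 and 2, there are constants $\varepsilon_0,\lambda_0>0$, depending only on $d,c_-,c_+$, for which the following hold.

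1. **Arbitrary domains.** For every finite $D\subset\mathbb Z^d$,
$$Z_D^{\varepsilon_0,\lambda_0w}\le 3e^{T_D}Z_D .$$

2. **Free energy.** If $\varepsilon\le\varepsilon_0$ and $v\le\lambda_0w$, then
$$0\le\log\frac{Z_\Lambda^{\varepsilon,v}}{Z_\Lambda^+}\le CN^{d-1}.$$
In particular, $F(\varepsilon,v)=0$.

3. **Heights.** If $\varepsilon\le\varepsilon_0$ and $v\le\lambda_0w/2$, then for all $h\ge0$,
$$N^{-d}\sum_{x\in\Lambda}P_N^{\varepsilon,v}(\psi_x\le h)\le \frac{C(1+h)^{\gamma}}{N}.$$

Part 3 shows that the expected number of contacts is $O(N^{d-1})$, and that typical heights are at least of order $N^{1/\gamma}$. To state the transition, define

$$\varepsilon_c=\sup\{\varepsilon:F(\varepsilon,0)=0\},\qquad \lambda_c(v)=\sup\{\lambda\ge0:F(0,\lambda v)=0\}.$$

**Corollary 3.2 (Wetting transition).** Let Assumptions 1 and 2 hold.

1. We have $0<\varepsilon_c<\infty$. Under $\delta$-pinning, the membrane is unbound for $\varepsilon<\varepsilon_c$ and bound for $\varepsilon>\varepsilon_c$.

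2. Suppose that $\sup_h h^\gamma v(h)<\infty$ and that $v$ is not almost everywhere zero. Then $0<\lambda_c(v)<\infty$. With potential $\lambda v$ and no contact reward, the membrane is unbound for $\lambda<\lambda_c(v)$ and bound for $\lambda>\lambda_c(v)$.

Part 2 covers square wells and exponential potentials. When $d=2$, it also covers attractions of van der Waals type that decay like $h^{-4}$ or $h^{-2}$.

### 3.3 Optimality of the decay condition

The exponent $\gamma$ is that of the entropic cost of confinement, and no slower monotone decay is possible.

**Theorem 3.3 (Sharp criterion).** Let Assumptions 1 and 2 hold.

1. **Confinement.** For all $h\ge C$ and all $N$,
$$-CN^dh^{-\gamma}-CN^{d-1}\ \le\ \log\frac{Z_\Lambda[0\le\psi\le h]}{Z_\Lambda}\ \le\ -cN^dh^{-\gamma}+CN^{d-1}.$$

2. **Criterion.** If $v$ is nonincreasing, then
$$\lambda_c(v)>0\quad\Longleftrightarrow\quad\sup_{h\ge0}h^\gamma v(h)<\infty .$$

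Part 1 is Helfrich's law up to constants. We claim no novelty for it in the Gaussian case; see Sakagawa (2012).

### 3.4 Proof heuristic

This subsection describes the argument for $\delta$-pinning. It is not used in the proofs.

Fix a contact set $A$. The weight for adding a contact at $x$ is

$$p_x=Z^+_{D\setminus(A\cup\{x\})}/Z^+_{D\setminus A}.$$

Integration by parts shows that $p_x$ is also the mean of $\partial H/\partial\psi_x$. Take a smooth window $\phi$ of width $R$ and height $R^\nu$ that avoids $A$. Its bending energy is of order one, and $\sum_x\phi(x)p_x$ is the mean of the coefficient $\partial_\phi H$. If this coefficient is of order one, the total weight for a new contact under the window is of order $R^{-\nu}$.

Now cover $D\setminus A$ by windows whose widths are comparable to their distance from $A\cup D^c$. Let $T$ be their number. The coefficients are weakly correlated, and there are only $e^{CT}$ contact sets with a given $T$. We may therefore assume that the absolute values of the coefficients sum to at most $CT$.

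A new contact in a window of width $R$ increases $T$ by $O(\log R)$. If configurations receive the extra weight $e^{\kappa T}$, this gains a factor $R^{C\kappa}$. For small $\kappa$, the factor $R^{-\nu}$ dominates. The weighted partition function $\Phi$ then satisfies

$$\partial_\varepsilon\Phi\le C\,\partial_\kappa\Phi+\text{error}.$$

Integrating along a line leads back to $\varepsilon=0$, where $T$ is of boundary order. For potentials, we apply the same argument to cubes of side $\ell$ in which the membrane comes within a small multiple of $\ell^\nu$ of the wall.

## 4 Discussion and future work

We have shown that membranes in dimensions two and three have a wetting transition, and we have characterized the monotone attractions for which it occurs. Three questions remain.

First, the proof uses $\nu>0$ to absorb the factor $R^{C\kappa}$, so it does not apply when $d=4$. The analogy with the two-dimensional free field suggests a transition there too, but we have not proved one.

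Second, we do not identify the critical point or the order of the transition. We also define the free energy by an upper limit, so the statements about the bound phase are along a subsequence of boxes.

Finally, our bound $N^{1/\gamma}$ on typical heights is probably not optimal. We expect the order $N^\nu$ of the free membrane. A proof would have to separate the bulk from the boundary term in Theorem 3.1.

# Appendix

The lemmas are stated in Appendix A and proved in Appendix C. Appendix B derives the results of Section 3 from them.

## A Lemmas

### A.1 Notation for the proofs

The norm $\|\cdot\|$ is that of $\ell^2(\mathbb Z^d)$, and $B(a,R)$ is the lattice cube with center $a$ and radius $R$. The set $D$ is finite and nonempty. For finitely supported $g$, put

$$\partial_gH(\psi)=\sum_xV'(\Delta\psi_x)\Delta g_x .$$

Assumption 1 gives

$$0\le H(\psi+g)-H(\psi)-\partial_gH(\psi)\le\tfrac12c_+\|\Delta g\|^2.\tag{A.1}$$

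**Windows.** A dyadic cube is a set $Q=\ell k+\{0,\dots,\ell-1\}^d$, with $k\in\mathbb Z^d$ and side $\ell=\ell_Q\in\{1,2,4,\dots\}$. Define

$$Q^+=\{x:\operatorname{dist}(x,Q)\le\ell-1\},\qquad Q^*=\{x:\operatorname{dist}(x,Q)\le3(\ell-1)\}.$$

A cube of side one is identified with its site, and then $Q=Q^+=Q^*$. Each site belongs to $Q^+$ for at most $3^d$ dyadic cubes of a given side.

Fix a smooth $\chi:\mathbb R^d\to[0,1]$ that equals one on $[-\frac12,\frac12]^d$ and vanishes outside $[-\frac32,\frac32]^d$. If $\ell=1$, let $\phi_Q=\mathbf 1_Q$. Otherwise, with $c_Q$ the center of $Q$, let

$$\phi_Q(x)=\ell^\nu\chi\Big(\frac{x-c_Q}{\ell-1}\Big).$$

In both cases $0\le\phi_Q\le\ell^\nu$, with $\phi_Q=\ell^\nu$ on $Q$ and $\phi_Q=0$ outside $Q^+$. Also $|\Delta^2\phi_Q|\le C\ell^{\nu-4}$. The windowed coefficient and the normalized distance to the wall are

$$X_Q(\psi)=\partial_{\phi_Q}H(\psi),\qquad \tau_Q(\psi)=\min_{x:\,\phi_Q(x)>0}\frac{\psi_x}{\phi_Q(x)}.$$

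**Admissible families.** A family $S$ of dyadic cubes is *admissible* if the sets $Q^*$, $Q\in S$, are pairwise disjoint and contained in $D$. All sums over $S$ range over admissible families, including the empty one. Put

$$U_S=D\setminus\bigcup_{Q\in S}Q^*,\qquad \rho_S(x)=\min\Big\{\operatorname{dist}(x,D^c),\ \min_{Q\in S}\big(\ell_Q+\operatorname{dist}(x,Q)\big)\Big\},$$

and $T(S)=\sum_{x\in D}\rho_S(x)^{-d}$. Thus $T(\emptyset)=T_D$.

**Contact measures.** For admissible $S$, define

$$M_S[f]=\sum_{(x_Q)}\ \prod_{Q\in S}\phi_Q(x_Q)\ Z^+_{D\setminus\{x_Q:\,Q\in S\}}[f],$$

where the sum is over all choices of one site $x_Q\in Q^+$ for each $Q\in S$. In particular, $M_\emptyset=Z_D^+[\,\cdot\,]$.

### A.2 Windows and geometry

The first lemma says that the coefficients obey the bounds one would expect of independent variables of unit size.

**Lemma A.1 (Windowed coefficients).**

1. For every finitely supported family of real numbers $(b_Q)$,
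$$\Big\|\Delta\sum_Qb_Q\phi_Q\Big\|^2\le C\sum_Qb_Q^2 .$$

2. Let $\Xi=\sum|X_Q|$, summed over $n$ distinct dyadic cubes with $Q^+\subset D$. Then
$$Z_D[e^{2\Xi}]\le e^{Cn}Z_D,\qquad |\Xi(\psi+g)-\Xi(\psi)|\le C\sqrt n\,\|\Delta g\| .$$

We choose the windows from a partition adapted to a local length scale.

**Lemma A.2 (Adapted partition).** Let $\rho:\mathbb Z^d\to[0,\infty)$ be 1-Lipschitz, zero outside $D$ and at least one on $D$. Call a dyadic cube $W\subset D$ *fine* if $\ell_W=1$ or $\min_W\rho\ge4\ell_W$. The maximal fine cubes form a partition $\mathcal P$ of $D$. Every $W\in\mathcal P$ satisfies $W^+\subset D$ and $\ell_W\le\rho<10\ell_W$ on $W$. Moreover,

$$|\mathcal P|\le10^d\sum_{x\in D}\rho(x)^{-d}.$$

Write $\mathcal P(S)$ for the partition associated with $\rho_S$, and $\mathcal W(S)$ for those of its cubes that meet $U_S$. Set

$$\Xi_S=\sum_{Q\in S\cup\mathcal W(S)}|X_Q| .$$

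**Lemma A.3 (Admissible families).**

1. We have $|S|+|\mathcal P(S)|\le CT(S)$ and $\sum_Se^{-CT(S)}\le1$.

2. If $W\in\mathcal W(S)$ and $Q\in S$, then $W^+\cap Q^+=\emptyset$.

3. Suppose that $Q\notin S$ and that $S\cup\{Q\}$ is admissible. Then every $x\in Q^+$ lies in $U_S$ and satisfies
$$\ell_Q\le\rho_S(x),\qquad T(S\cup\{Q\})-T(S)\le C_0\log\frac{2\rho_S(x)}{\ell_Q},$$
where $C_0$ depends only on $d$.

### A.3 Contacts and their generating function

The next lemma relates contact measures to the original field and to the coefficients.

**Lemma A.4 (Contact identities).** Let $S$ be admissible.

1. Put $g_t=\sum_{Q\in S}t_Q\phi_Q$. For measurable $f\ge0$ and $\eta>0$,
$$Z_D^+\big[f\,\mathbf 1\{\tau_Q\le\eta\ \text{for all }Q\in S\}\big]=\int_{[0,\eta]^S}M_S\big[f(\psi+g_t)\,e^{H(\psi)-H(\psi+g_t)}\big]\,dt .$$

2. There is a nonnegative function $p_S$ on $D\setminus\bigcup_{Q\in S}Q^+$ such that
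$$\sum_xg(x)p_S(x)=M_S[\partial_gH]$$
for every $g$ supported in that set. If $Q\notin S$ and $S\cup\{Q\}$ is admissible, then
$$M_{S\cup\{Q\}}[1]=\sum_x\phi_Q(x)p_S(x).$$

Large coefficients are negligible even after summation over all families.

**Lemma A.5 (Summed exponential bound).** There is $K\ge1$, depending only on $d,c_-,c_+$, such that

$$\sum_Se^{-KT(S)}M_S[e^{\Xi_S}]\le Z_D .$$

The central estimate concerns the finite sum

$$\Phi(z,\kappa)=\sum_Sz^{|S|}e^{\kappa T(S)}M_S[1].$$

**Lemma A.6 (Generating function).** There are $z_0,\kappa_0\in(0,1]$, depending only on $d,c_-,c_+$, such that

$$\Phi(z_0,\kappa_0/2)\le2e^{T_D}Z_D .$$

### A.4 Sampling and confinement

The last two lemmas concern the box $\Lambda$. For real $\ell\ge1$, let $\mathcal P_\ell$ be the partition of $\Lambda$ associated with $\rho=\min\{\operatorname{dist}(\cdot,\Lambda^c),\ell\}$.

**Lemma A.7 (Sampling and Fourier bounds).** Let $u\in\mathbb R^\Lambda$ satisfy $\|\Delta u\|^2+\ell^{-4}\|u\|^2\le1$. For $W\in\mathcal P_\ell$, $R=\ell_W$ and $x,y\in W$,

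$$|u(x)|\le CR^\nu,\qquad|u(x)-u(y)|\le CR^\nu\big(|x-y|/R\big)^{1/4}.$$

**Lemma A.8 (Confinement).** There is a constant $C_*$ such that, for all $\ell\ge1$ and $N\ge1$,

$$Z_\Lambda[0\le\psi\le C_*\ell^\nu]\ge\exp\{-C(N^d\ell^{-d}+N^{d-1})\}\,Z_\Lambda .$$

## B Proofs of the main-body theorems and corollaries

### B.1 Proof of Theorem 3.1

Set

$$K'=K+1,\qquad \eta=\min\Big\{\frac{z_0}2,\frac{\kappa_0}{4K'}\Big\},\qquad \varepsilon_0=\eta,\qquad \lambda_0=\frac{\kappa_0\,\eta^\gamma}{4\cdot16^{d}}.$$

**1. Selecting the cubes near the wall.** Fix $\psi\in[0,\infty)^D$. Call a dyadic cube $Q$ *low* if $Q^*\subset D$ and $\tau_Q(\psi)\le\eta$. Examine the low cubes in a fixed order of nondecreasing side. Keep $Q$ if $Q^*$ is disjoint from $Q'^*$ for every cube $Q'$ already kept.

This produces an admissible family $S(\psi)$. All low cubes of side one are kept, so $S(\psi)$ contains every site of $D$ at which $\psi$ vanishes.

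For $x\in D$, let $\ell$ be the least dyadic side with $\eta\ell^\nu\ge\psi_x$. Then $\ell\le2\{(1+\psi_x)/\eta\}^{1/\nu}$. Let $Q$ be the dyadic cube of side $\ell$ containing $x$.

- If $Q^*\not\subset D$, then $\operatorname{dist}(x,D^c)\le4\ell$.
- Otherwise $Q$ is low. Hence $Q^*$ meets $Q'^*$ for some kept cube $Q'$ with $\ell_{Q'}\le\ell$, possibly $Q'=Q$. This gives $\operatorname{dist}(x,Q')\le7\ell$.

In both cases $\rho_{S(\psi)}(x)\le8\ell$. Since $\gamma=d/\nu$, we obtain

$$\lambda_0\sum_{x\in D}w(\psi_x)\le\frac{\kappa_0}4\,T(S(\psi)).\tag{B.1}$$

**2. Passing to contact measures.** Let $A\subset D$, and let $S$ be admissible and contain the sites of $A$ as cubes of side one. The family $S\setminus A$ is admissible in $D\setminus A$, and its contact measure there equals $M_S$. For $t\in[0,\eta]^{S\setminus A}$, inequality (A.1) gives

$$H(\psi)-H(\psi+g_t)\le-\partial_{g_t}H(\psi)\le\eta\,\Xi_S(\psi).$$

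Applying Lemma A.4(1) in $D\setminus A$ yields

$$Z^+_{D\setminus A}[S(\psi)=S]\le\eta^{|S|-|A|}M_S[e^{\eta\Xi_S}].$$

For a given $S$, there are at most $2^{|S|}$ possible sets $A$. Using (B.1) and $\varepsilon_0=\eta$, we get

$$Z_D^{\varepsilon_0,\lambda_0w}\le\sum_S(2\eta)^{|S|}e^{\kappa_0T(S)/4}M_S[e^{\eta\Xi_S}].$$

**3. Summation.** Since $\eta\le1$,

$$e^{\eta\Xi_S}\le e^{\eta K'T(S)}\big(1+e^{\Xi_S-K'T(S)}\big).$$

Also $2\eta\le z_0\le1$ and $\kappa_0/4+\eta K'\le\kappa_0/2\le1$. Lemmas A.5 and A.6 therefore give

$$Z_D^{\varepsilon_0,\lambda_0w}\le\Phi(z_0,\kappa_0/2)+\sum_Se^{-KT(S)}M_S[e^{\Xi_S}]\le3e^{T_D}Z_D .$$

This proves part 1.

**4. The box.** Lemma A.8 with $\ell=N$ gives $Z_\Lambda\le e^{CN^{d-1}}Z_\Lambda^+$. Part 2 follows from part 1, the bound on $T_\Lambda$, and monotonicity in $(\varepsilon,v)$.

For $b>0$, Jensen's inequality and $Z_\Lambda^{\varepsilon,v}\ge Z_\Lambda^+$ give

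$$b\,w(h)\sum_{x\in\Lambda}P_N^{\varepsilon,v}(\psi_x\le h)\le b\,E_N^{\varepsilon,v}\sum_{x\in\Lambda}w(\psi_x)\le\log\frac{Z_\Lambda^{\varepsilon,v+bw}}{Z_\Lambda^+}.\tag{B.2}$$

Taking $b=\lambda_0/2$ proves part 3. ∎

### B.2 Proof of Corollary 3.2

**1. The critical values.** Both are positive by Theorem 3.1(2).

Since $H\ge0$, Lemma A.8 with $\ell=1$ gives $Z_\Lambda^+\le Z_\Lambda\le e^{CN^d}$. On the other hand, $Z_\Lambda^{\varepsilon,0}\ge\varepsilon^{N^d}$. Hence $\varepsilon_c<\infty$.

For a potential, choose $v_0>0$ and a set $E\subset[0,h_0]$ of positive measure on which $v\ge v_0$. On $E^\Lambda$ we have $H\le Ch_0^2N^d$, so

$$Z_\Lambda^{0,\lambda v}\ge\big(|E|\,e^{\lambda v_0-Ch_0^2}\big)^{N^d}.$$

Hence $\lambda_c(v)<\infty$.

**2. Below the critical value.** By (B.2), the membrane is unbound whenever $F(\varepsilon,v+bw)=0$ for some $b>0$. Zero coupling is covered by Theorem 3.1(3).

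Let $0<\varepsilon<\varepsilon'<\varepsilon_c$ and $\varepsilon''=\min\{\varepsilon_0,\varepsilon/2\}$. Write $\varepsilon=(\varepsilon')^{1-\theta}(\varepsilon'')^\theta$ with $0<\theta<1$. Hölder's inequality gives

$$F(\varepsilon,\theta\lambda_0w)\le(1-\theta)F(\varepsilon',0)+\theta F(\varepsilon'',\lambda_0w)=0 .$$

Similarly, for $0<\lambda<\lambda'<\lambda_c(v)$, write $\lambda=(1-\theta)\lambda'$. Then

$$F(0,\lambda v+\theta\lambda_0w)\le(1-\theta)F(0,\lambda'v)+\theta F(0,\lambda_0w)=0 .$$

**3. Above the critical value.** The function $\log Z_\Lambda^{\varepsilon,0}$ is convex in $\log\varepsilon$, and its derivative is the expected number of contacts. For $\varepsilon>\varepsilon_c\ge\varepsilon_0$,

$$\log\frac{\varepsilon}{\varepsilon_0}\ \sum_{x\in\Lambda}P_N^{\varepsilon,0}(\psi_x=0)\ge\log\frac{Z_\Lambda^{\varepsilon,0}}{Z_\Lambda^{\varepsilon_0,0}}.$$

After division by $N^d$, the right side has upper limit $F(\varepsilon,0)>0$. The membrane is therefore bound.

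Convexity in $\lambda$ likewise gives, for $\lambda>\lambda_c(v)$,

$$\limsup_{N\to\infty}N^{-d}\lambda\,E_N^{0,\lambda v}\sum_{x\in\Lambda}v(\psi_x)\ge F(0,\lambda v)>0 .$$

Since $v$ is bounded and tends to zero, the membrane cannot be unbound. ∎

### B.3 Proof of Theorem 3.3

The lower bound in part 1 is Lemma A.8 with $h=C_*\ell^\nu$. For the upper bound, Theorem 3.1(1) gives

$$e^{\lambda_0w(h)N^d}Z_\Lambda[0\le\psi\le h]\le Z_\Lambda^{0,\lambda_0w}\le3e^{T_\Lambda}Z_\Lambda .$$

In part 2, if $h^\gamma v(h)$ is bounded, then $\lambda_c(v)>0$ by Theorem 3.1(2).

Suppose instead that it is unbounded. Since $v$ is nonincreasing,

$$Z_\Lambda^{0,\lambda v}\ge e^{\lambda v(h)N^d}Z_\Lambda[0\le\psi\le h].$$

Part 1 and $Z_\Lambda^+\le Z_\Lambda$ now imply

$$F(0,\lambda v)\ge\lambda v(h)-Ch^{-\gamma}\qquad\text{for all }h\ge C .$$

For every $\lambda>0$, the right side is positive for some such $h$. Thus $\lambda_c(v)=0$. ∎

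## C Proofs of the lemmas

### C.1 Proof of Lemma A.1

**Weak correlation.** Let $Q,Q'$ have sides $\ell\le\ell'$. Summation by parts and the identity $4-\nu=d+\nu$ give

$$|\langle\Delta\phi_Q,\Delta\phi_{Q'}\rangle|=|\langle\phi_Q,\Delta^2\phi_{Q'}\rangle|\le C\ell^{d+\nu}(\ell')^{\nu-4}=C(\ell/\ell')^{d+\nu}.$$

The inner product vanishes unless $\operatorname{dist}(Q,Q')\le2\ell'$.

A given cube therefore interacts with at most $C$ cubes that are $2^j$ times larger, and with at most $C2^{jd}$ cubes that are $2^j$ times smaller. Every absolute row sum of this symmetric Gram matrix is at most $C\sum_{j\ge0}2^{-j\nu}$. This bounds its operator norm and proves part 1.

**Exponential moments.** For $g\in\mathbb R^D$, inequality (A.1) gives

$$-H(\psi)+\partial_gH(\psi)\le-H(\psi-g)+\tfrac12c_+\|\Delta g\|^2.$$

Integration over $\mathbb R^D$ yields

$$Z_D[e^{\partial_gH}]\le e^{c_+\|\Delta g\|^2/2}Z_D .$$

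Now $\Xi=\max_\sigma\partial_{g_\sigma}H$, where $g_\sigma=\sum_Q\sigma_Q\phi_Q$ and $\sigma$ ranges over the $2^n$ choices of signs. By part 1, $\|\Delta g_\sigma\|^2\le Cn$. Summing the last display over $g=2g_\sigma$ proves the exponential bound.

Finally, $V'$ is $c_+$-Lipschitz, so

$$|\partial_{g_\sigma}H(\psi+g)-\partial_{g_\sigma}H(\psi)|\le c_+\|\Delta g\|\,\|\Delta g_\sigma\|.$$

Taking the maximum over $\sigma$ proves the Lipschitz bound. ∎

### C.2 Proof of Lemma A.2

Every site of $D$ is a fine cube, and two dyadic cubes are either nested or disjoint. Hence the maximal fine cubes partition $D$.

Let $W$ be one of them. If $\ell_W=1$, then $W^+=W$ and $\rho\ge1$ on $W$. Otherwise $\rho\ge4\ell_W$ on $W$, so $\rho>0$ on $W^+$ by the Lipschitz property. In both cases $W^+\subset D$ and $\rho\ge\ell_W$ on $W$.

The parent of $W$ is not fine, so it contains a site where $\rho<8\ell_W$. Its diameter is less than $2\ell_W$, which gives $\rho<10\ell_W$ on $W$. Each $W$ thus contributes at least $10^{-d}$ to $\sum_D\rho^{-d}$. ∎

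### C.3 Proof of Lemma A.3

**Counting.** Let $\mathcal F(S)$ consist of all dyadic cubes in $D$ that contain a cube of $\mathcal P(S)$. Under inclusion, it is a forest whose leaves are the cubes of $\mathcal P(S)$. Its roots are the maximal dyadic cubes in $D$, which do not depend on $S$. Every vertex that is not a leaf has all its $2^d$ children in the forest. Hence

$$|\mathcal F(S)|\le2|\mathcal P(S)|\le CT(S).$$

If $Q\in S$, then $\rho_S\le\ell_Q$ on $Q$, so no cube strictly containing $Q$ is fine. It follows that $S\subset\mathcal F(S)$. This proves the first bound in part 1.

Traverse the forest depth first, with a fixed ordering of roots and children. At each vertex, record whether it is a leaf and whether it belongs to $S$. The resulting word determines $S$. There are therefore at most $4^n$ families with $|\mathcal F(S)|=n$, and

$$\sum_S8^{-|\mathcal F(S)|}\le\sum_{n\ge1}2^{-n}=1 .$$

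This proves the second bound.

**Disjoint supports.** Part 2 is immediate when $\ell_W=1$. Otherwise choose $x\in W\cap U_S$ and put $s=\operatorname{dist}(x,Q)$. Then

$$s>3(\ell_Q-1),\qquad s+\ell_Q\ge\rho_S(x)\ge4\ell_W .$$

If $W^+$ met $Q^+$, we would have $s\le2(\ell_W-1)+\ell_Q-1$. Doubling and using the second inequality would give $2s\le s+3\ell_Q-6$. This contradicts the first inequality.

**Adding a cube.** Write $\ell=\ell_Q$ and $R=\rho_S(x)$. Admissibility gives $B(x,2(\ell-1))\subset Q^*\subset U_S$. Therefore

$$R\ge\operatorname{dist}(x,U_S^c)\ge2\ell-1\ge\ell .$$

Put $\sigma(y)=\ell+\operatorname{dist}(y,Q)$, so that $\rho_{S\cup\{Q\}}=\min\{\rho_S,\sigma\}$. Since $|y-x|\le\operatorname{dist}(y,Q)+2\ell$, the Lipschitz property gives $\rho_S(y)\le\sigma(y)+2R$. Consequently,

$$T(S\cup\{Q\})-T(S)\le\sum_y\big\{\sigma(y)^{-d}-(\sigma(y)+2R)^{-d}\big\}\le\sum_y\sigma(y)^{-d}\min\Big\{1,\frac{2dR}{\sigma(y)}\Big\}.$$

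At most $C(2^j\ell)^d$ sites satisfy $2^j\ell\le\sigma(y)<2^{j+1}\ell$. The last sum is thus at most

$$C\sum_{j\ge0}\min\{1,2^{-j}R/\ell\}\le C_0\log(2R/\ell).$$

This proves part 3. ∎

### C.4 Proof of Lemma A.4

**Lowering the membrane.** Outside a Lebesgue null set, the minimum defining $\tau_Q$ is attained at a unique site $x_Q$ for every $Q\in S$. Fix these sites, and let $A$ be their set.

The windows have disjoint supports. Hence $(t,\psi')\mapsto\psi'+g_t$ maps $[0,\eta]^S\times[0,\infty)^{D\setminus A}$ bijectively onto the set of $\psi\in[0,\infty)^D$ for which each $\tau_Q$ is at most $\eta$ and is attained at $x_Q$. The inverse is given by $t_Q=\tau_Q(\psi)$.

This map is linear and block triangular, with determinant $\prod_Q\phi_Q(x_Q)$. Changing variables and summing over $(x_Q)$ proves part 1.

**Force and contact density.** For any finite $D'$ and $x\in D'$, integration in the variable $\psi_x$ gives

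$$Z_{D'}^+[\partial H/\partial\psi_x]=Z^+_{D'\setminus\{x\}}.$$

Define

$$p_S(x)=\sum_{(x_Q)}\ \prod_{Q\in S}\phi_Q(x_Q)\ Z^+_{D\setminus(\{x_Q:\,Q\in S\}\cup\{x\})}.$$

Then $p_S\ge0$ and $p_S(x)=M_S[\partial H/\partial\psi_x]$. The first identity in part 2 follows by linearity. The second is the definition of $M_{S\cup\{Q\}}$. ∎

### C.5 Proof of Lemma A.5

By Lemma A.3(1), the sum $\Xi_S$ has at most $CT(S)$ terms. Each of its cubes satisfies $Q^+\subset D$.

Let $t\in[0,1]^S$. Lemma A.1 gives $\|\Delta g_t\|^2\le CT(S)$, and then

$$\Xi_S(\psi)\le\Xi_S(\psi+g_t)+CT(S).$$

Convexity of $H$ gives

$$H(\psi+g_t)-H(\psi)\le\partial_{g_t}H(\psi+g_t)\le\Xi_S(\psi+g_t).$$

Combining these inequalities,

$$e^{\Xi_S(\psi)}\le e^{CT(S)}\,e^{2\Xi_S(\psi+g_t)}\,e^{H(\psi)-H(\psi+g_t)}.$$

Apply $M_S$ and integrate over $t\in[0,1]^S$. Lemmas A.4(1) and A.1(2) yield

$$M_S[e^{\Xi_S}]\le e^{CT(S)}Z_D^+[e^{2\Xi_S}]\le e^{C'T(S)}Z_D .$$

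The claim follows from Lemma A.3(1) when $K$ is large enough. ∎

### C.6 Proof of Lemma A.6

Put $\kappa_0=\min\{1,\nu/(2C_0)\}$. Let $0\le z\le1$ and $0\le\kappa\le\kappa_0$.

**1. Differentiating in $z$.** Subfamilies of admissible families are admissible. Hence

$$\partial_z\Phi=\sum_Sz^{|S|}e^{\kappa T(S)}I(S),\qquad I(S)=\sum_Qe^{\kappa\{T(S\cup\{Q\})-T(S)\}}M_{S\cup\{Q\}}[1],$$

where the inner sum is over cubes $Q\notin S$ for which $S\cup\{Q\}$ is admissible.

**2. Summing over the added cube.** Lemmas A.4(2) and A.3(3) give

$$I(S)\le\sum_{x\in U_S}p_S(x)\sum_{\substack{Q:\ x\in Q^+\\ \ell_Q\le\rho_S(x)}}\ell_Q^\nu\Big(\frac{2\rho_S(x)}{\ell_Q}\Big)^{\nu/2}\le C\sum_{x\in U_S}p_S(x)\rho_S(x)^\nu .$$

The last step uses that there are at most $3^d$ such cubes of each side, and that $\nu>0$.

By Lemma A.2, $\rho_S^\nu\le10^\nu\sum_{W\in\mathcal W(S)}\phi_W$ on $U_S$. By Lemmas A.2 and A.3(2), these windows are supported where $p_S$ is defined and nonnegative. Lemma A.4(2) therefore gives

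$$I(S)\le C\sum_{W\in\mathcal W(S)}M_S[X_W]\le CM_S[\Xi_S].$$

**3. The differential inequality.** Since $s\le e^s$ for every real $s$,

$$\Xi_S\le(K+1)T(S)+e^{\Xi_S-(K+1)T(S)}.$$

Using $z\le1$, $\kappa\le1$ and Lemma A.5, we find a constant $C_1\ge1$ such that

$$\partial_z\Phi\le C_1\,\partial_\kappa\Phi+C_1Z_D .$$

Let $z_0=\kappa_0/(2C_1)$. For $0\le z\le z_0$, the derivative of $z\mapsto\Phi(z,\kappa_0-C_1z)$ is at most $C_1Z_D$. Also $\Phi(0,\kappa_0)=e^{\kappa_0T_D}Z_D^+$. Integration gives

$$\Phi(z_0,\kappa_0/2)\le e^{\kappa_0T_D}Z_D^++\tfrac12Z_D\le2e^{T_D}Z_D .$$

This proves the lemma. ∎

### C.7 Proof of Lemma A.7

Let $\nabla$ denote forward differences. By Parseval's identity, $\|\nabla^2u\|=\|\Delta u\|\le1$. Fix $a\in W$, put $B=B(a,12R)$, and write $\|\cdot\|_B$ for the $\ell^2$ norm on $B$.

**Sampling on a cube.** Choose an affine function $\pi$ so that $u-\pi$ and its first differences have mean zero on $B$. Two applications of the discrete Poincaré inequality give

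$$\|u-\pi\|_B+R\|\nabla(u-\pi)\|_B\le CR^2 .$$

Since $\rho(a)<10R$, either $\ell<10R$ or $\operatorname{dist}(a,\Lambda^c)<10R$.

- In the first case, $\|u\|\le100R^2$. Take $B'=B(a,R)$.
- In the second case, take a cube $B'=B(a\pm11Re_i,R)\subset B$ that lies beyond the nearest face of $\Lambda$. Then $u$ vanishes on $B'$.

In both cases $\|\pi\|_{B'}\le CR^2$. An affine function satisfies $\|\pi\|_B+R\|\nabla\pi\|_B\le C\|\pi\|_{B'}$. We conclude that

$$\|u\|_B+R\|\nabla u\|_B\le CR^2.$$

**Localized Fourier coefficients.** Put $f(x)=\chi((x-a)/(2R))\,u(x)$. This function equals $u$ on $W$ and is supported in $B(a,3R)$. The product rule and the preceding bound give $\|f\|\le CR^2$ and $\|\Delta f\|\le C$.

Regard $B$ as a torus of side $L=24R+1$, and define

$$\widehat f(k)=L^{-d}\sum_{x\in B}f(x)e^{-2\pi ik\cdot x/L},\qquad |k|\le12R .$$

The multiplier of $-\Delta$ is at least $c|k|^2/L^2$. Parseval's identity thus yields

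$$\sum_k(1+|k|)^4|\widehat f(k)|^2\le CL^{-d}\big(\|f\|^2+L^4\|\Delta f\|^2\big)\le CR^{2\nu}.$$

Because $d\le3$, the series $\sum_{k\in\mathbb Z^d}(1+|k|)^{-7/2}$ converges. By Cauchy–Schwarz,

$$\sum_k(1+|k|)^{1/4}|\widehat f(k)|\le CR^\nu .$$

Both assertions follow from Fourier inversion and the inequality $|e^{is}-e^{it}|\le2|s-t|^{1/4}$. ∎

### C.8 Proof of Lemma A.8

We use two published results.

- *Gaussian correlation inequality* (Royen, 2014). If $G$ is a centered Gaussian measure on a Euclidean space and $\mathcal K,\mathcal L$ are closed, symmetric and convex, then $G(\mathcal K\cap\mathcal L)\ge G(\mathcal K)G(\mathcal L)$.
- *Entropy bound* (Dudley, 1967). For a finite centered Gaussian family $(\xi_x)$ and any index $a$, we have $E\max_x|\xi_x-\xi_a|\le C\int_0^\infty\sqrt{\log\mathcal N(s)}\,ds$. Here $\mathcal N(s)$ is the covering number at radius $s$ in the metric $\|\xi_x-\xi_y\|_{L^2}$.

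By Lemma A.2,

$$n:=|\mathcal P_\ell|\le C(N^d\ell^{-d}+N^{d-1}).$$

For $m\ge0$, let $G_m$ be the Gaussian law on $\mathbb R^\Lambda$ with density proportional to $\exp\{-\frac12c_-(\|\Delta\psi\|^2+m\|\psi\|^2)\}$. Under $G_m$, the variance of a linear functional $J$ is

$$c_-^{-1}\sup\{J(u)^2:\ u\in\mathbb R^\Lambda,\ \|\Delta u\|^2+m\|u\|^2\le1\}.\tag{C.1}$$

**1. A small ball for the massive field.** Take $m=\ell^{-4}$ and $W\in\mathcal P_\ell$. By (C.1) and Lemma A.7, the heights in $W$ have standard deviation at most $C\ell_W^\nu$. Their covering number at radius $s\ell_W^\nu$ is at most $Cs^{-4d}$ for $s\le1$, and it equals one for $s\ge C$. The entropy bound gives

$$E\max_{x\in W}|\psi_x|\le C\ell_W^\nu .$$

Choose a constant $b$ such that each event $\{\max_W|\psi|\le b\ell_W^\nu\}$ has $G_m$-probability at least $1/2$. Their intersection $\mathcal K$ is closed, symmetric and convex. The correlation inequality gives $G_m(\mathcal K)\ge2^{-n}$.

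**2. Removing the mass.** For $s>0$, formula (C.1), Fourier inversion and Cauchy–Schwarz give

$$\operatorname{Var}_{G_s}(\psi_x)\le C\int_{\mathbb R^d}\frac{d\omega}{|\omega|^4+s}\le Cs^{d/4-1}.$$

Differentiating the normalizing constant of $G_s$ in $s$, we obtain

$$-\log E_{G_0}e^{-c_-m\|\psi\|^2/2}=\frac{c_-}2\int_0^m\sum_{x\in\Lambda}\operatorname{Var}_{G_s}(\psi_x)\,ds\le CN^d\ell^{-d}.$$

Therefore

$$G_0(\mathcal K)\ge E_{G_0}\big[e^{-c_-m\|\psi\|^2/2}\mathbf 1_{\mathcal K}\big]\ge e^{-CN^d\ell^{-d}}\,2^{-n}.$$

**3. General bending energies.** The law $e^{-H}d\psi/Z_\Lambda$ has a continuous, even, log-concave density with respect to $G_0$. Its superlevel sets are closed, symmetric and convex. Applying the correlation inequality to these sets and integrating over the level gives

$$Z_\Lambda[\mathcal K]\ge G_0(\mathcal K)\,Z_\Lambda .$$

**4. Shifting above the wall.** Put $g=b\sum_{W\in\mathcal P_\ell}\phi_W\in\mathbb R^\Lambda$. Then $g\ge b\ell_W^\nu$ on $W$. Every side in $\mathcal P_\ell$ is at most $\ell$, so

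$$g\le3^db\sum_{2^j\le\ell}2^{j\nu}\le C\ell^\nu .$$

Thus $\mathcal K+g\subset\{0\le\psi\le C_*\ell^\nu\}$ for a suitable constant $C_*$. Lemma A.1 gives $\|\Delta g\|^2\le Cn$.

The function $H$ is even, $\partial_gH$ is odd, and $\mathcal K$ is symmetric. Inequality (A.1) therefore yields

$$Z_\Lambda[\mathcal K+g]\ge e^{-Cn}Z_\Lambda\big[\mathbf 1_{\mathcal K}\,e^{-\partial_gH}\big]=e^{-Cn}Z_\Lambda\big[\mathbf 1_{\mathcal K}\cosh(\partial_gH)\big]\ge e^{-Cn}Z_\Lambda[\mathcal K].$$

Combining the four steps with the bound on $n$ proves the lemma. ∎
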